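\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\G}{\Gamma}
\newcommand{\oG}{\overline{\Gamma}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\Mod}{Mod}

\title[Sharp error terms for strongly hyperbolic metrics]{Sharp error terms in orbital counting for strongly hyperbolic metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F67; Secondary 37C30, 37D40, 30L10}
\keywords{Orbital counting, Green metric, Poincar\'e series, conformal dimension}

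\begin{document}

\begin{abstract}
We show that if a hyperbolic group is not virtually free, then the orbital counting function of every strongly hyperbolic metric on it has a polynomial error term. No Diophantine condition is needed. The relative error is $O(T^{-\kappa})$ for all $\kappa<1/(Q-q)$, where $Q$ is the growth rate divided by the exponent of strong hyperbolicity and $q$ is the conformal dimension of the boundary. On surface groups this threshold is optimal for every $Q>1$, and on every such group it has the correct order of magnitude as $Q\to\infty$. In particular, a power saving fails in general. The counting theorem applies to Green metrics and to convex cocompact actions on $\mathrm{CAT}(-1)$ spaces.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a discrete group acts by isometries on a negatively curved space. The orbital counting problem asks how many points of an orbit lie in a ball of large radius $T$. For actions on $\mathrm{CAT}(-1)$ spaces with non-arithmetic length spectrum and finite Bowen--Margulis--Sullivan measure, Roblin \cite{Rob} showed that the answer is asymptotic to $Ce^{vT}$. Error terms are more delicate, and in variable curvature they usually rest on Dolgopyat's estimates \cite{Do1,Do2}. Pollicott and Sharp used these to obtain a power saving on closed negatively curved surfaces \cite{PS1} and a polynomial error term for the closed orbits of weak mixing Anosov flows \cite{PS2}. Power savings are also known for the closed orbits of flows attached to many Anosov representations \cite{DMS,CS}.

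Many natural metrics on hyperbolic groups, such as Green metrics, do not come with a smooth flow. Let $\G$ be a non-elementary hyperbolic group with identity $o$, and let $\Dc_\G$ be the set of left-invariant hyperbolic metrics on $\G$ that are quasi-isometric to a word metric. We call $d\in\Dc_\G$ \emph{strongly hyperbolic with exponent} $\e>0$ if there are $C,D_0>0$ such that
\begin{equation}\label{eq.sh}
|d(x,y)+d(x',y')-d(x,y')-d(x',y)|\le Ce^{-\e D}
\end{equation}
whenever $D:=\frac12\big(d(x,y)+d(x',y')-d(x,x')-d(y,y')\big)\ge D_0$. The metrics with this property for some $\e$ are the strongly hyperbolic metrics of Nica and \v{S}pakula \cite{NS}. Write
\[
N(T)=\#\{x\in\G: d(o,x)<T\}
\]
and let $v$ be the exponential growth rate of $N$. We ask for which $\kappa>0$ there is $C>0$ with
\begin{equation}\label{eq.count}
N(T)=Ce^{vT}\big(1+O(T^{-\kappa})\big)\quad\text{as }T\to\infty.
\end{equation}

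Cantrell \cite{Can} proved that $N(T)\sim Ce^{vT}$ for every strongly hyperbolic $d$ with non-arithmetic length spectrum. By work of Gou\"ezel, Math\'eus and Maucourant \cite{GMM}, non-arithmeticity is automatic when $\G$ is not virtually free. Cantrell also proved \eqref{eq.count} for some unspecified $\kappa>0$, assuming that the ratio of two translation lengths $\ell_d[x]=\lim_n d(o,x^n)/n$ is Diophantine. To our knowledge this is the only error term available for general strongly hyperbolic metrics, and its hypothesis is hard to check.

Our main result removes the Diophantine hypothesis and gives an explicit exponent. Let $q$ be the Ahlfors regular conformal dimension of $\partial\G$, and put
\[
Q=v/\e .
\]
This is the Hausdorff dimension of $\partial\G$ for the quasi-metric $e^{-\e(\xi|\zeta)}$.

\begin{theorem}\label{thm.1}
Let $\G$ be a hyperbolic group that is not virtually free, and let $d\in\Dc_\G$ be strongly hyperbolic with exponent $\e$. Then $Q\ge q\ge1$, and \eqref{eq.count} holds for every
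\[
0<\kappa<\frac1{Q-q},
\]
where $1/0=\infty$. In particular, it holds for every $\kappa<1/(Q-1)$.
\end{theorem}

The smooth theory suggests that the true error should be exponentially small, at least when $\partial\G$ is connected. This is false. For surface groups, where $q=1$, the threshold in Theorem \ref{thm.1} is the correct one.

\begin{theorem}\label{thm.2}
Let $\G$ be the fundamental group of a closed orientable hyperbolic surface. For every $Q>1$ and every $\kappa>1/(Q-1)$ there is a metric $d\in\Dc_\G$, strongly hyperbolic with exponent $v/Q$, for which \eqref{eq.count} fails.
\end{theorem}

On an arbitrary group the threshold has the correct order of magnitude for large $Q$. In particular, no single $\kappa$ works for all strongly hyperbolic metrics on a given group.

\begin{theorem}\label{thm.3}
For every non-elementary hyperbolic group $\G$ there is $C_\G>0$ with the following property. For all large $Q$ there is a metric $d\in\Dc_\G$, strongly hyperbolic with exponent $v/Q$, for which \eqref{eq.count} fails with $\kappa=C_\G/Q$.
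\end{theorem}

\begin{remark}
We do not decide the endpoint $\kappa=1/(Q-q)$. Nor do we know whether the threshold is exactly optimal on every group.
\end{remark}

The standard word metric on a free group is strongly hyperbolic and integer valued, so virtually free groups do need an arithmetic hypothesis. For these our method recovers Cantrell's estimate with an explicit exponent.

\begin{theorem}\label{thm.4}
Let $\G$ be any non-elementary hyperbolic group and let $d\in\Dc_\G$ be strongly hyperbolic with exponent $\e$. Suppose that there are $x,y\in\G$ of infinite order and $c>0$, $\alpha\ge2$ such that $|\ell_d[x]/\ell_d[y]-m/n|\ge cn^{-\alpha}$ for all integers $m$ and $n\ge1$. Then \eqref{eq.count} holds for every $0<\kappa<1/(2\alpha Q+2\alpha-2)$.
\end{theorem}

The proofs use neither the Cannon coding nor the Mineyev flow. There are three steps.
\begin{enumerate}
\item We bound from below the $L^2$ distance between $e^{2ib(\xi|\zeta)}$ and the functions of the form $u(\xi)u'(\zeta)$. A count of winding numbers, like the count of vortices in a lattice spin model, produces about $|b|$ defects on a product of two chains in $\partial\G$. Averaging over chains brings in the conformal dimension.
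\item We convert this bound into a pole-free region for the Poincar\'e series, losing only a logarithm. We use transfer operators on $\G\cup\partial\G$ that are built from partitions of unity and whose step length depends on the frequency $b$.
\item We construct strongly hyperbolic metrics that resemble the Cantor staircase: most of their values are rationals with small denominator. This forces $N$ to have large jumps.
\end{enumerate}

Several earlier ideas enter. The link between cross ratios and the length spectrum goes back to Otal \cite{Ota} and Dal'bo \cite{Dal}. Dolgopyat \cite{Do1,Do2} derived rapid mixing from the size of the range of the temporal distance function, and connectedness of the boundary is what excludes arithmeticity in \cite{GMM}. Step (1) is a quantitative form of these arguments. Step (2) uses Dolgopyat's frequency-dependent norms and a renewal equation in the spirit of Lalley \cite{Lal}. Slow mixing for suspensions of subshifts is due to Ruelle \cite{Rue} and Pollicott \cite{Pol}. Their roof functions are locally constant, which is not an option in step (3) when $\partial\G$ is connected. Time changes of geodesic flows with integer periods were recently found in \cite{CMR}, but these are not H\"older.

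Section \ref{sec.prelim} contains preliminary material, and Sections \ref{sec.osc}, \ref{sec.proof} and \ref{sec.opt} carry out the three steps. We first record two applications of Theorem \ref{thm.1}. In both, $\G$ is hyperbolic and not virtually free.

\subsection{Green metrics}
The Green metric of a finitely supported, symmetric, admissible random walk on $\G$ is strongly hyperbolic \cite{NS} and has growth rate $1$ \cite{BHM}.

\begin{corollary}
For every such Green metric there are $C,\kappa>0$ with $N(T)=Ce^T(1+O(T^{-\kappa}))$.
\end{corollary}

The Diophantine hypothesis likewise disappears for Mineyev's hat metric \cite{Min}.

\subsection{Actions on $\mathrm{CAT}(-1)$ spaces}
These spaces satisfy \eqref{eq.sh} with $\e=1$ \cite{NS}.

\begin{corollary}
Suppose that $\G$ acts freely, properly and convex cocompactly by isometries on a proper $\mathrm{CAT}(-1)$ space, with critical exponent $v$. Then the orbital counting function of any base point satisfies \eqref{eq.count} for every $\kappa<1/(v-q)$.
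\end{corollary}

\section{Preliminaries}\label{sec.prelim}

The letters $c,C$ denote positive constants that may change from line to line. Until Section \ref{sec.opt} we fix a metric $d\in\Dc_\G$ that is strongly hyperbolic with exponent $\e$.

\subsection{Gromov products}
Write $|x|=d(o,x)$, $(x|y)_z=\frac12(d(z,x)+d(z,y)-d(x,y))$ and $(x|y)=(x|y)_o$. Let $\oG=\G\cup\partial\G$, and set $|\xi|=\infty$ for $\xi\in\partial\G$. The Gromov product extends to a continuous map $\oG\times\oG\to[0,\infty]$, which is infinite only on the diagonal of $\partial\G$ \cite{NS}. For some $\delta>0$ it satisfies
\begin{equation}\label{eq.hyp}
(x|z)\ge\min\{(x|y),(y|z)\}-\delta .
\end{equation}
Metrics in $\Dc_\G$ are roughly geodesic \cite{BHM}. So there is $c_0$ such that for $y\in\oG$ and finite $t\in[0,|y|]$ there is $g\in\G$ with
\begin{equation}\label{eq.geo}
\big||g|-t\big|\le c_0\quad\text{and}\quad (g|y)\ge|g|-c_0 .
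\end{equation}
For $g\in\G$ and $x\in\oG$ let $\beta(g,x)=|g|-2(g^{-1}|x)$. This cocycle equals $|gx|-|x|$ when $x\in\G$. Expanding the definitions gives
\begin{equation}\label{eq.id}
(g|gx)=|g|-(g^{-1}|x),\qquad (gx|gx')=(x|x')+\tfrac12\big(\beta(g,x)+\beta(g,x')\big).
\end{equation}
The \emph{cross ratio} is
\[
[x,x';y,y']=(x|y)+(x'|y')-(x|y')-(x'|y).
\]

\begin{lemma}\label{lem.basic}
Let $K>0$. The following hold for points of $\oG$.
\begin{enumerate}
\item If the four products defining $[x,x';y,y']$ are at most $K$, then
\[
|[x,x';y,y']|\le C_Ke^{-\e(x|x')-\e(y|y')}.
\]
In particular, $|(x|y)-(x|y')|\le C_Ke^{-\e(y|y')}$ if $(x|y),(x|y')\le K$.
\item If $\Phi$ is $\Lambda$-Lipschitz on $[0,\infty)$ and vanishes on $[K,\infty]$, then for all $x,y,y'$
\[
|\Phi((x|y))-\Phi((x|y'))|\le C_K\Lambda e^{-\e(y|y')}.
\]
\item After enlarging $c_0$, for all $x,y$ there is $f\in\G$ with $|f|\le c_0$ and $(fx|y)\le c_0$.
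\end{enumerate}
\end{lemma}

\begin{proof}
(1) By continuity we may work in $\G$. In \eqref{eq.sh} we have $D\ge(x|x')+(y|y')-2K$, which gives the bound if $D\ge D_0$. If $D<D_0$, both the cross ratio and $(x|x')+(y|y')$ are bounded. The second statement is the case $x'=o$.

(2) If $(y|y')\le K+\delta$, use $|\Phi|\le K\Lambda$. Otherwise \eqref{eq.hyp} shows that $(x|y)$ and $(x|y')$ are both at least $K$ or both at most $K+\delta$. In the first case both values of $\Phi$ vanish, and in the second (1) applies.

(3) As $\G$ fixes no boundary point, the open sets $\{(x,y):(fx|y)<n\}$, for $f\in\G$ and $n\ge1$, cover the compact space $\oG\times\oG$.
\end{proof}

\subsection{The Patterson--Sullivan measure}
Fix a visual metric $\rho(\xi,\zeta)\asymp e^{-a(\xi|\zeta)}$ on $\partial\G$, where $a>0$, and write $B(\xi,r)$ for its open balls. Let $\mu$ be the Patterson--Sullivan probability measure. By \cite{Coo,BHM}, for any metric in $\Dc_\G$,
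\begin{equation}\label{eq.coo}
N(T)\asymp e^{vT}\quad(T\ge1),\qquad \mu(B(\xi,r))\asymp r^{v/a}\quad(0<r\le1).
\end{equation}
It follows from this and \eqref{eq.hyp} that
\begin{equation}\label{eq.shadow}
\mu\{\xi:(x|\xi)\ge t\}\le Ce^{-vt}\qquad(x\in\oG,\ t\ge0).
\end{equation}
Since $\beta(g,\cdot)$ is continuous on $\oG$, Patterson's construction makes $\mu$ exactly conformal:
\begin{equation}\label{eq.conf}
\int f\,d\mu=\int f(g\xi)e^{-v\beta(g,\xi)}\,d\mu(\xi)\qquad(g\in\G).
\end{equation}

\subsection{Conformal dimension}
The number $q$ is the infimum of the dimensions of the Ahlfors regular metrics on $\partial\G$ that are quasisymmetric to $\rho$. An \emph{$r$-chain} is a finite sequence of distinct points in which consecutive points are at distance at most $r$. Let $\Fc$ be a family of chains in a finite set $V$. A function $F:V\to[0,\infty)$ is \emph{admissible} if $\sum_{z\in\gamma}F(z)\ge1$ for all $\gamma\in\Fc$, and
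\[
\Mod_p\Fc=\inf\Big\{\sum_{z\in V}F(z)^p:F\text{ admissible}\Big\}.
\]
This modulus is monotone and subadditive in $\Fc$. Carrasco Piaggio showed that the conformal dimension of a compact, doubling, uniformly perfect space is the critical exponent of the moduli of annuli. By \eqref{eq.coo} this applies to $\partial\G$. We need the following half of his theorem, and only in order to improve $1/(Q-1)$ to $1/(Q-q)$.

\begin{theorem}[{\cite[Theorem 1.3]{Car}}]\label{thm.car}
There are $\omega\in(0,1)$, $\Lambda\ge1$ and maximal $\omega^k$-separated sets $X_k\subset\partial\G$ with the following property. For $x\in X_i$, let $\Fc_k(i,x)$ be the family of $\Lambda\omega^{i+k}$-chains in $X_{i+k}$ from $B(x,\omega^i)$ to the complement of $B(x,2\omega^i)$. If $0<p<q$, then
\[
\liminf_{k\to\infty}\ \sup_{i,x}\ \Mod_p\Fc_k(i,x)>0 .
\]
\end{theorem}

\section{Oscillation of the Gromov product}\label{sec.osc}

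For $J>0$ and $b\in\mathbb R$ define
\[
E_J(b)=\inf_{u,u'}\iint_{(\xi|\zeta)\le J}\big|1-u(\xi)u'(\zeta)e^{2ib(\xi|\zeta)}\big|^2\,d\mu(\xi)\,d\mu(\zeta),
\]
where $u,u'$ range over Borel functions of modulus one. The aim of this section is to bound $E_J$ from below.

Given $u,u'$ and $b$, let $\vartheta(\xi,\zeta)\in(-\pi,\pi]$ be the argument of $u(\xi)u'(\zeta)e^{2ib(\xi|\zeta)}$. The functions $u,u'$ cancel in alternating sums, so
\begin{equation}\label{eq.cong}
2b[\xi,\xi';\zeta,\zeta']\equiv\vartheta(\xi,\zeta)+\vartheta(\xi',\zeta')-\vartheta(\xi,\zeta')-\vartheta(\xi',\zeta)\pmod{2\pi}.
\end{equation}
We call $(\xi,\zeta)$ a \emph{defect} if $(\xi|\zeta)\le J$ and $|\vartheta(\xi,\zeta)|>1$.

\subsection{Groups that are not virtually free}
In this subsection $\G$ is not virtually free. Then $\partial\G$ is not totally disconnected (see \cite[Section 8]{KB}), so $q\ge1$. We fix $p$ with either $p=1$ or $1<p<q$.

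\begin{proposition}\label{prop.main}
There are $J,c>0$ such that $E_J(b)\ge c|b|^{p-Q}$ for all large $|b|$.
\end{proposition}

The proof rests on two lemmas. The first supplies many long chains, and the second finds defects on a product of two of them.

\begin{lemma}\label{lem.chains}
There are $c,\ell>0$ and $C_0\ge1$ such that for every small $r$ there is an $r$-separated set $V\subset\partial\G$ in which the $C_0r$-chains with endpoints at least $\ell$ apart have $p$-modulus at least $c$.
\end{lemma}

\begin{lemma}\label{lem.vortex}
There are $t,J,c_1>0$ such that the following holds for large $|b|$ and $r=c_1|b|^{-a/(2\e)}$. Let $\gamma,\gamma'$ be $C_0r$-chains that start in a common ball of radius $t$, each with endpoints at least $\ell$ apart. Choose $\xi_z\in B(z,r/2)$ for $z\in\gamma$ and $\zeta_{z'}\in B(z',r/2)$ for $z'\in\gamma'$. Then, for any $u,u'$, the pair $(\xi_z,\zeta_{z'})$ is a defect for at least $|b|/60$ choices of $(z,z')$.
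\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop.main}]
Take $r$ from Lemma \ref{lem.vortex} and $V$ from Lemma \ref{lem.chains}. Cover $\partial\G$ by a fixed finite family of balls of radius $t$. By subadditivity, the chains of Lemma \ref{lem.chains} that start in a suitable one of these balls form a family $\Fc$ with $\Mod_p\Fc\ge c$.

Fix $u,u'$. For $z,z'\in V$ let $P(z,z')\in[0,1]$ be the $\mu\otimes\mu$-proportion of defects in $B(z,r/2)\times B(z',r/2)$. Choosing the points in Lemma \ref{lem.vortex} independently at random and taking expectations gives
\[
\sum_{z\in\gamma}\sum_{z'\in\gamma'}P(z,z')\ge|b|/60\qquad(\gamma,\gamma'\in\Fc).
\]
Thus $\frac{60}{|b|}\sum_{z\in\gamma}P(z,\cdot)$ is admissible for each $\gamma\in\Fc$. By Minkowski's inequality,
\[
\sum_{z\in\gamma}\|P(z,\cdot)\|_{\ell^p(V)}\ge\Big\|\sum_{z\in\gamma}P(z,\cdot)\Big\|_{\ell^p(V)}\ge c|b|.
\]
So $z\mapsto\|P(z,\cdot)\|_{\ell^p(V)}/(c|b|)$ is also admissible, and therefore
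\[
\sum_{z,z'}P(z,z')\ge\sum_{z,z'}P(z,z')^p\ge c|b|^p .
\]
The boxes $B(z,r/2)\times B(z',r/2)$ are disjoint, and each has measure at least $cr^{2v/a}\ge c|b|^{-Q}$. Hence the defects have measure at least $c|b|^{p-Q}$. At a defect the integrand in $E_J(b)$ exceeds $1/2$.
\end{proof}

It remains to prove the lemmas.

\begin{proof}[Proof of Lemma \ref{lem.chains}]
Let $p=1$. Fix two distinct points in one component of $\partial\G$, and let $V$ be a maximal $r$-separated set. By connectedness, some $3r$-chain in $V$ starts within $r$ of the first point and ends within $r$ of the second. A non-empty family has $1$-modulus at least $1$.

Now let $1<p<q$. For each large $k$, Theorem \ref{thm.car} gives $i,x$ with $\Mod_p\Fc_k(i,x)\ge c$. Stopping each chain when it first leaves $B(x,2\omega^i)$ does not change the modulus, and the stopped chains lie in $B=B(x,3\omega^i)$. Take $g$ from \eqref{eq.geo} with $y=x$ and $e^{-at}=\omega^i$. By \eqref{eq.hyp} we have $(g|\xi)=t+O(1)$ for $\xi\in B$, so $\beta(g^{-1},\xi)=-t+O(1)$. By \eqref{eq.id}, $g^{-1}$ multiplies distances in $B$ by $\omega^{-i}$, up to a bounded factor. So $V=g^{-1}(X_{i+k}\cap B)$ is $c'\omega^k$-separated, and the stopped chains become $C\omega^k$-chains with endpoints at least $c'$ apart. Given $r$, use the largest $k$ with $c'\omega^k\ge r$.
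\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.vortex}]
We first extract separated subchains with a large cross ratio. Let $B(x,t)$ be the common ball. We take $t\le\ell/100$, and we may assume $C_0r\le t/4$ because $|b|$ is large.

Let $\gamma_1$ be the part of $\gamma$ up to its first point outside $B(x,\ell/3)$. It lies in $B(x,\ell/2)$, and its endpoints are at least $\ell/4$ apart. Follow $\gamma'$ backwards from its last point until it first comes within $2t$ of $\gamma_1$. This happens at the latest at the first point of $\gamma'$. We obtain a chain $z'_0,\dots,z'_l$ that stays at distance at least $3t/2$ from $\gamma_1$, with $z'_0$ at distance at least $\ell/3$ from $\gamma_1$. Pick a point of $\gamma_1$ within $2t$ of $z'_l$. One endpoint of $\gamma_1$ is at least $\ell/8$ away from it. Let $z_0,\dots,z_k$ be the subchain from that endpoint to the chosen point.

Write $\xi_i=\xi_{z_i}$ and $\zeta_j=\zeta_{z'_j}$. Then
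\[
\rho(\xi_i,\zeta_j)\ge t\ \text{ for all }i,j,\qquad \rho(\xi_k,\zeta_l)\le3t,\qquad \rho(\xi_0,\zeta_l),\ \rho(\xi_k,\zeta_0)\ge\ell/20 .
\]
Hence $[\xi_0,\xi_k;\zeta_0,\zeta_l]\ge a^{-1}\log(1/t)-C$, with $C$ independent of $t$. Fix $t$ so that this is at least $1$. Then fix $J$ so that $\rho(\xi,\zeta)\ge t$ implies $(\xi|\zeta)\le J$.

We now count defects. For $0\le i<k$ and $0\le j<l$ put $s_{ij}=2b[\xi_i,\xi_{i+1};\zeta_j,\zeta_{j+1}]$. Lemma \ref{lem.basic}(1) gives $|s_{ij}|\le C|b|r^{2\e/a}$, so $|s_{ij}|\le1$ if $c_1$ is small. Write $\vartheta_{i,j}=\vartheta(\xi_i,\zeta_j)$. By \eqref{eq.cong} there are integers $n_{ij}$ with
\[
s_{ij}=\vartheta_{i,j}+\vartheta_{i+1,j+1}-\vartheta_{i,j+1}-\vartheta_{i+1,j}+2\pi n_{ij}.
\]
We always have $|n_{ij}|\le2$. If none of the four corners is a defect, then $2\pi|n_{ij}|\le5$ and so $n_{ij}=0$. Summing over $i,j$, both the $s_{ij}$ and the $\vartheta$ terms telescope. If there are $M$ defects, then at most $4M$ of the $n_{ij}$ are non-zero, so
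\[
2|b|\le\big|2b[\xi_0,\xi_k;\zeta_0,\zeta_l]\big|\le4\pi+16\pi M .
\]
Thus $M\ge|b|/60$ for large $|b|$.
\end{proof}

\subsection{The Diophantine case}

\begin{proposition}\label{prop.dio}
Under the hypotheses of Theorem \ref{thm.4} there are $J,c>0$ such that $E_J(b)\ge c|b|^{2-2\alpha-2\alpha Q}$ for all large $|b|$.
\end{proposition}

\begin{proof}
Let $g\in\{x,y\}$ have attracting and repelling fixed points $g^\pm$, and fix $\xi\in\partial\G\setminus\{g^\pm\}$. Since $\beta(g,g^\pm)=\pm\ell_d[g]$, \eqref{eq.id} gives $[g^-,g^+;\xi,g\xi]=\ell_d[g]$. Choose $J$ so that the Gromov products in these two cross ratios are at most $J-1$.

If both numbers $2b\ell_d[g]$ are within $\tau\le1$ of $2\pi\Z$, then $\ell_d[x]/\ell_d[y]$ is within $C\tau/|b|$ of a fraction with denominator $O(|b|)$. So one of them is at distance at least $\tau=c|b|^{1-\alpha}$ from $2\pi\Z$. Move the corresponding four points within balls of radius $r$, where $r^{\e/a}=c'\tau/|b|$ and $c'$ is small. By Lemma \ref{lem.basic}(1), the left side of \eqref{eq.cong} stays at distance at least $\tau/2$ from $2\pi\Z$. So one of the four angles has modulus at least $\tau/8$. Averaging over the four balls gives $E_J(b)\ge c\tau^2r^{2v/a}$, which is the claimed bound.
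\end{proof}

\section{Proofs of the counting theorems}\label{sec.proof}

Let $\eta(s)=\sum_{x\in\G}e^{-s|x|}$ be the Poincar\'e series, and write $s=\sigma+ib$. Fix $J>0$.

\begin{proposition}\label{prop.eta}
The series $\eta$ has the following properties.
\begin{enumerate}
\item It extends meromorphically to a neighbourhood of $v$, and it has a simple pole with positive residue at $v$.
\item Let $B\ge2$ and $0<E_0\le1$, and let $I$ be an open interval on which $1+|b|\le B$ and $E_J(b)\ge E_0$. Then $\eta$ extends analytically to
\[
\{\sigma+ib:\ b\in I,\ \sigma>v-cE_0/\log(B/E_0)\},
\]
and it is bounded there by $CBE_0^{-2}\log(B/E_0)$. Here $c,C$ depend only on $d$ and $J$.
\end{enumerate}
\end{proposition}

\subsection{Transfer operators}
Fix $K\ge J+3c_0+\delta+1$ so large that the right side of \eqref{eq.shadow} is at most $1/2$ at $t=K$. Let $R\ge10K$ be a parameter and put $\lambda=e^{-\e R}$. Constants in this section may depend on $K$, but never on $R$.

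Let $\chi$ equal $1$ on $[0,K]$, vanish on $[K+1,\infty]$ and be linear in between. Let $A=\{g\in\G:||g|-R|\le K\}$, so that $\#A\le Ce^{vR}$. For $g\in A$ and $x,y\in\oG$ set
\[
Z(y)=\sum_{h\in A}\chi\big((h^{-1}|h^{-1}y)\big),\qquad \varphi_g(x)=\frac{\chi((g^{-1}|x))}{\max\{1,Z(gx)\}} .
\]
Since $(h^{-1}|h^{-1}y)=|h|-(h|y)$, \eqref{eq.geo} gives $Z(y)\ge1$ when $|y|\ge R$. Hence
\[
\varphi_*(y):=1-\sum_{g\in A}\varphi_g(g^{-1}y)=1-\min\{1,Z(y)\}
\]
takes values in $[0,1]$ and vanishes for $|y|\ge R$. Define
\[
w_{g,s}=\varphi_g\,e^{-s\beta(g,\cdot)},\qquad L_sf(x)=\sum_{g\in A}w_{g,s}(x)f(gx),\qquad M_sf=\sum_{g\in A}f(g)\,w_{g,s}.
\]
These operators act on the Banach space $\mathcal B$ of functions $f:\oG\to\mathbb C$ with
\[
|f|_\e=\sup_{x\ne x'}e^{\e(x|x')}|f(x)-f(x')|<\infty .
\]
Its norm is $\|f\|_1+|f|_\e$, where $\|f\|_1=\int|f|\,d\mu$, and this norm dominates $\|f\|_\infty$. By Lemma \ref{lem.basic}(2) and \eqref{eq.id}, both operators are bounded and depend analytically on $s$.

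By \eqref{eq.conf},
\begin{equation}\label{eq.mass}
\int L_vf\,d\mu=\int f\,d\mu,\quad\text{and so}\quad\|L_{v+ib}f\|_1\le\|f\|_1 .
\end{equation}
For $\sigma>v$, the substitution $y=gx$ gives
\[
\sum_{x\in\G}e^{-s|x|}(f-L_sf)(x)=\sum_{y\in\G}\varphi_*(y)e^{-s|y|}f(y).
\]
So whenever $\sigma>v$ and $1-L_s$ is invertible,
\begin{equation}\label{eq.renewal}
\eta(s)=\sum_{|y|<R}\varphi_*(y)e^{-s|y|}\big((1-L_s)^{-1}1\big)(y).
\end{equation}

\begin{lemma}\label{lem.ly}
Let $|\sigma-v|\le1/R$ and $1+|b|\le B$. Then $w_{g,v}(x)\ge ce^{-vR}$ when $(g^{-1}|x)\le K$, and $\|w_{g,v}\|_1\asymp e^{-vR}$. Moreover, for $f\in\mathcal B$,
\begin{enumerate}
\item $\|(L_s-M_s)f\|_\infty\le C\lambda|f|_\e$ and $|(L_s-M_s)f|_\e\le CB\lambda|f|_\e$;
\item $\sum_{g\in A}|f(g)|\,\|w_{g,v}\|_1\le\|f\|_1+C\lambda|f|_\e$;
\item $|L_sf|_\e\le CB(\|f\|_1+\lambda|f|_\e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
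Suppose that $\varphi_g(x)\ne0$ and that $h$ contributes to $Z(gx)$. Then $(g|gx)$ and $(h|gx)$ are at least $R-2K-1$, so $d(g,h)\le6K+2+2\delta$ by \eqref{eq.hyp}. In the definition of $\varphi_g$ we may therefore restrict the sum $Z(gx)$ to these boundedly many $h$. For each of them $(h^{-1}gx|h^{-1}gx')\ge(x|x')-C$. By Lemma \ref{lem.basic}(2), the restricted sum is a function of $x$ with bounded norm in $\mathcal B$. This gives the lower bound on $w_{g,v}(x)$. Applying Lemma \ref{lem.basic}(2) also to $\chi(t)e^{2st}$, we get
\begin{equation}\label{eq.w}
\|w_{g,s}\|_\infty\le Ce^{-vR},\qquad|w_{g,s}|_\e\le CBe^{-vR}.
\end{equation}
The estimate for $\|w_{g,v}\|_1$ now follows from the choice of $K$.

If $x,x'$ lie in $S_g=\{\varphi_g\ne0\}$, then \eqref{eq.id} gives $(g|gx)\ge R-C$ and $(gx|gx')\ge(x|x')+R-C$. So on $S_g$ the function $f_g(x)=f(gx)-f(g)$ has supremum and H\"older seminorm at most $C\lambda|f|_\e$. For $x\in S_g$ and any $x'$,
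\[
(w_{g,s}f_g)(x)-(w_{g,s}f_g)(x')=\big(w_{g,s}(x)-w_{g,s}(x')\big)f_g(x)+w_{g,s}(x')\big(f_g(x)-f_g(x')\big),
\]
and the last term vanishes unless $x'\in S_g$. As $(L_s-M_s)f=\sum_gw_{g,s}f_g$, part (1) follows from \eqref{eq.w}.

For (2), apply (1) to $|f|$ with $s=v$, integrate, and use \eqref{eq.mass}. Finally, \eqref{eq.w} and (2) give $|M_sf|_\e\le CB(\|f\|_1+\lambda|f|_\e)$. Together with (1) this proves (3).
\end{proof}

The next lemma is where the oscillation of the Gromov product enters.

\begin{lemma}\label{lem.cancel}
Let $s=v+ib$ with $1+|b|\le B$. For every $g\in A$,
\[
\|L_sw_{g,s}\|_1\le\big(1-cE_J(b)+CB\lambda\big)\|w_{g,v}\|_1 .
\]
\end{lemma}

\begin{proof}
Put $t_h(\xi)=w_{h,v}(\xi)w_{g,v}(h\xi)\ge0$ and $\psi_h(\xi)=-b\beta(h,\xi)-b\beta(g,h\xi)$, so that $L_sw_{g,s}=\sum_{h\in A}t_he^{i\psi_h}$. Choose $u$ of modulus one with $uL_sw_{g,s}=|L_sw_{g,s}|$. By \eqref{eq.mass},
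\begin{equation}\label{eq.def}
\|w_{g,v}\|_1-\|L_sw_{g,s}\|_1=\frac12\int\sum_{h\in A}t_h(\xi)\big|1-u(\xi)e^{i\psi_h(\xi)}\big|^2\,d\mu(\xi).
\end{equation}

For $\zeta\in\partial\G$, use \eqref{eq.geo} to find $k\in\G$ with $||k|-R|\le c_0$ and $(k|\zeta)\ge R-2c_0$. Then use Lemma \ref{lem.basic}(3) to find $f$ with $|f|\le c_0$ and $(fk^{-1}|g^{-1})\le c_0$. The element $h=fk^{-1}$ lies in $A$ and satisfies
\[
(h^{-1}|\zeta)\ge R-3c_0,\qquad(g^{-1}|h)\le c_0 .
\]
Let $h(\zeta)$ be the first element with these two properties in a fixed enumeration of $A$. By \eqref{eq.shadow}, each fibre of $\zeta\mapsto h(\zeta)$ has measure at most $Ce^{-vR}$. So $\sum_hG(h)\ge ce^{vR}\int G(h(\zeta))\,d\mu(\zeta)$ for every $G\ge0$ on $A$.

Let $(\xi|\zeta)\le J$ and $h=h(\zeta)$. By \eqref{eq.hyp} we have $(h^{-1}|\xi)\le J+\delta\le K$. Then $(h|h\xi)\ge R-2K$, so $(g^{-1}|h\xi)\le c_0+\delta\le K$. Hence $t_h(\xi)\ge ce^{-2vR}$. Lemma \ref{lem.basic}(1) gives
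\[
(h^{-1}|\xi)=(\zeta|\xi)+O(\lambda),\qquad(g^{-1}|h\xi)=(g^{-1}|h)+O(\lambda).
\]
Therefore $e^{i\psi_h(\xi)}=u'(\zeta)e^{2ib(\xi|\zeta)}+O(B\lambda)$, where $u'(\zeta)=e^{-ib(|h|+|g|-2(g^{-1}|h))}$. So \eqref{eq.def} is at least $ce^{-vR}(E_J(b)-CB\lambda)$. The lemma follows since $\|w_{g,v}\|_1\asymp e^{-vR}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.eta}]
(1) Take $B=2$ and fix a large $R$. By Lemma \ref{lem.ly}(1), $L_s-M_s$ has norm at most $1/2$ for $|s-v|<1/R$. As $M_s$ has finite rank, $1-L_s$ is an analytic family of Fredholm operators of index zero on this disc.

Suppose that $L_\sigma f=f$ for a real $\sigma>v$ in the disc. Since $\beta(g,\cdot)\ge1$ where $\varphi_g\ne0$, \eqref{eq.mass} gives $\|f\|_1\le e^{v-\sigma}\|f\|_1$, so $\|f\|_1=0$. Lemma \ref{lem.ly}(3) then gives $|f|_\e\le C\lambda|f|_\e$, so $f=0$ because $R$ is large. Thus $1-L_\sigma$ is invertible. By the analytic Fredholm theorem and \eqref{eq.renewal}, $\eta$ is meromorphic on the disc. By \eqref{eq.coo}, $\eta(\sigma)\asymp(\sigma-v)^{-1}$ as $\sigma\downarrow v$. So $v$ is a simple pole with positive residue.

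(2) Let $b\in I$, $|\sigma-v|\le1/R$ and $B\lambda\le1$. We have $|w_{g,s}-w_{g,v+ib}|\le CR|\sigma-v|w_{g,v}$, so $\|(L_s-L_{v+ib})f\|_1\le CR|\sigma-v|\,\|f\|_1$. At the point $v+ib$, write $L^2=LM+L(L-M)$ and apply Lemma \ref{lem.cancel} and Lemma \ref{lem.ly}(1),(2). Together these estimates give
\[
\|L_s^2f\|_1\le\big(1-cE_0+CB\lambda+CR|\sigma-v|\big)\|f\|_1+C\lambda|f|_\e .
\]
Two applications of Lemma \ref{lem.ly}(3) give $|L_s^2f|_\e\le CB(\|f\|_1+\lambda|f|_\e)$.

Use the norm $\|f\|_*=\|f\|_1+\tau|f|_\e$, where $\tau=c_2E_0/B$ and $c_2$ is a small constant. Then take $R=C_2\log(B/E_0)$, with $C_2$ so large that $R\ge10K$ and $\lambda\le c_2\tau$. For $|\sigma-v|<c_2E_0/R$ the two estimates yield
\[
\|L_s^2f\|_*\le(1-cE_0/2)\|f\|_* .
\]
Hence $(1-L_s)^{-1}=(1-L_s^2)^{-1}(1+L_s)$ exists and is analytic in this rectangle. As $\|L_s1\|_*\le C$, we have $\|(1-L_s)^{-1}1\|_\infty\le C/(\tau E_0)$. Also $\sum_{|y|<R}e^{-\sigma|y|}\le CR$ by \eqref{eq.coo}. So \eqref{eq.renewal} gives the extension and the bound in the rectangle. To the right of it, $|\eta(s)|\le\eta(\sigma)\le CR/E_0$.
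\end{proof}

\subsection{Counting}

\begin{proposition}\label{prop.taub}
Suppose that $E_J(b)\ge c|b|^{-\theta}$ for some $\theta\ge0$ and all large $|b|$. Then \eqref{eq.count} holds for every $\kappa>0$ with $\kappa\theta<1$.
\end{proposition}

\begin{proof}
The function $E_J$ is continuous, since the integrands are uniformly Lipschitz in $b$. Also $E_J(nb)\le n^2E_J(b)$ for $n\ge1$, since $|1-z^n|\le n|1-z|$ when $|z|=1$. So $E_J(b)>0$ for all $b\ne0$.

Choose $\theta'>\theta$ and $\kappa'>\kappa$ with $\kappa'\theta'<1$. By Proposition \ref{prop.eta} there is $c\in(0,v/2)$ such that the pole at $v$ is the only singularity of $\eta$ on or to the right of the curve $\sigma=v-c(1+|b|)^{-\theta'}$. Away from $v$, we have $|\eta(s)|\le C(1+|b|)^{2+2\theta}$ in this region.

Let $\phi\ge0$ be smooth, with support in $(0,1)$ and integral $1$. Its Laplace transform satisfies $|\Phi(s)|\le C_n(1+|b|)^{-n}$ for $0\le\sigma\le v+1$ and every $n$. For $0<h\le1$, Laplace inversion gives
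\[
N_h(T):=\int N(T-ht)\phi(t)\,dt=\frac1{2\pi i}\int_{\sigma=v+1}\eta(s)\Phi(hs)e^{sT}\,\frac{ds}s .
\]
Move the contour to the curve above. The residue is $C_*e^{vT}(1+O(h))$, where $C_*=v^{-1}\operatorname{Res}_v\eta>0$. The remaining integral is at most
\[
C_ne^{vT}\int_{\mathbb R}(1+|b|)^{2+2\theta}(1+h|b|)^{-n}\exp\big(-cT(1+|b|)^{-\theta'}\big)\,db .
\]
Let $h\asymp T^{-\kappa}$. The range $|b|\le T^{\kappa'}$ contributes $O(he^{vT})$ because $\kappa'\theta'<1$. The range $|b|>T^{\kappa'}$ does too if $n$ is large, because $\kappa'>\kappa$. So $N_h(T)=C_*e^{vT}(1+O(T^{-\kappa}))$. We conclude using $N_h(T)\le N(T)\le N_h(T+h)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm.1} and \ref{thm.4}]
Since $E_J\le4$, Proposition \ref{prop.main} gives $Q\ge p$ for $p=1$ and for all $1<p<q$. So $Q\ge q$. If $\kappa(Q-q)<1$, choose such a $p$ with $\kappa(Q-p)<1$ and apply Proposition \ref{prop.taub} with $\theta=Q-p$. This proves Theorem \ref{thm.1}. Theorem \ref{thm.4} follows from Propositions \ref{prop.dio} and \ref{prop.taub}.
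\end{proof}

\section{Optimality: proofs}\label{sec.opt}

Both constructions start from a strongly hyperbolic reference metric $d_0\in\Dc_\G$. In this section Gromov products refer to $d_0$, we write $|x|_0=d_0(o,x)$, and $[x,y]$ denotes a rough geodesic for $d_0$ with a fixed constant. The symbols $|x|$, $N$ and $v$ refer to the metric $d$ being constructed. We begin with a criterion for strong hyperbolicity and a criterion for the failure of \eqref{eq.count}.

\begin{lemma}\label{lem.metric}
Let $d_1:\G\times\G\to[0,\infty)$ be symmetric and left-invariant, and let $\lambda_-,\lambda_+,\e_1>0$. Suppose that
\begin{enumerate}
\item[(a)] $\lambda_-d_0-C\le d_1\le\lambda_+d_0+C$;
\item[(b)] $d_1(x,y)=d_1(x,w)+d_1(w,y)+O(1)$ for $w$ in any fixed neighbourhood of $[x,y]$;
\item[(c)] $|d_1(x,y)+d_1(x',y')-d_1(x,y')-d_1(x',y)|\le Ce^{-\e_1\Delta}$ whenever the $d_0$-distance $\Delta$ between $[x,x']$ and $[y,y']$ is large enough.
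\end{enumerate}
Define $d$ by adding a large integer to $d_1$ off the diagonal and setting $d(x,x)=0$. Then $d$ lies in $\Dc_\G$ and is strongly hyperbolic with exponent $\e_1/\lambda_+$.
\end{lemma}

\begin{proof}
Applying (b) at the centre of a triangle shows that $d_1$ satisfies the triangle inequality up to a constant. So $d$ is a metric, and by (a) it is quasi-isometric to $d_0$. Let $z\in[x,x']$ and $w\in[y,y']$ realise $\Delta$. Bound $d(x,y)$ and $d(x',y')$ by passing through $z$ and $w$, and apply (b) to $d(x,x')$ and $d(y,y')$. This shows that the quantity $D$ in \eqref{eq.sh} satisfies
\[
D\le d(z,w)+C\le\lambda_+\Delta+C .
\]
When $D$ is large, the sets $\{x,x'\}$ and $\{y,y'\}$ are therefore disjoint, and (c) gives \eqref{eq.sh}. Finally, \eqref{eq.sh} implies the four-point condition for hyperbolicity.
\end{proof}

\begin{lemma}\label{lem.jump}
Let $d\in\Dc_\G$, $m\ge2$ and $\theta>0$. Suppose that for all large $n$ and all $T\ge1$,
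\begin{equation}\label{eq.quant}
\#\{g:|g|<T,\ |g|\notin m^{-n}\Z\}\le CTe^{vT}m^{-\theta n}.
\end{equation}
Then \eqref{eq.count} fails for every $\kappa>1/\theta$.
\end{lemma}

\begin{proof}
By \eqref{eq.coo} there is $K$ with $N(T)-N(T-K)\ge ce^{vT}$ for large $T$. Take $T=c'm^{\theta n}$ with $c'$ small. Then at least half of the elements with $T-K\le|g|<T$ have length in $m^{-n}\Z$. So some length in this range is attained at least $cm^{-n}e^{vT}\ge cT^{-1/\theta}e^{vT}$ times. But under \eqref{eq.count} the jumps of $N$ in this range are $O(T^{-\kappa}e^{vT})$.
\end{proof}

To verify \eqref{eq.quant} we use the following consequence of \eqref{eq.coo}. For fixed $C$ and all $t\ge0$, $T\ge1$,
\begin{equation}\label{eq.pairs}
\#\{(z,z')\in\G^2:|z|+t+|z'|\le T+C\}\le C'Te^{v(T-t)}.
\end{equation}

\subsection{Surface groups}
Let $S=\G\backslash\mathbb H^2$ be a closed orientable hyperbolic surface. Fix $p_0\in\mathbb H^2$ and let $d_0(x,y)=d_{\mathbb H^2}(xp_0,yp_0)$, which has growth rate $1$. Our metric measures the lines separating two points, using a self-similar geodesic current close to the Liouville current (see \cite{Bon} for currents). Fix $0<\alpha<1$.

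\begin{lemma}\label{lem.H}
There is $C_1$ such that for every large $L$ there is a set $H\subset\G$ of $m=\lfloor e^{\alpha L}\rfloor$ elements with the following properties.
\begin{enumerate}
\item $||h|_0-L|\le C_1$ and $(h^{-1}|h')\le C_1$ for all $h,h'\in H$.
\item Distinct elements of $H$ are at $d_0$-distance at least $\sqrt L$.
\item As $L\to\infty$, the segments $[p_0,hp_0]$ equidistribute in $T^1S$ with respect to Liouville measure, uniformly in $h\in H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Liouville measure is ergodic, and asymptotic rays have the same distribution. So the ray from $p_0$ to $\zeta$ equidistributes for Lebesgue almost every $\zeta$. Fix $\xi\in\partial\G$. By Egorov's theorem the convergence is uniform on a set $U\subset\{\zeta:(\zeta|\xi)\ge c_0+3\delta\}$ of positive measure.

For $\zeta\in U$, choose $g$ so that $gp_0$ is within $\operatorname{diam}S$ of the point at time $L$ on this ray. By Lemma \ref{lem.basic}(3) there is $h=gf^{-1}$ with $|f|_0\le c_0$ and $(h^{-1}|\xi)\le c_0$. For large $L$ we also have $(h|\xi)\ge c_0+2\delta$. By \eqref{eq.hyp} these elements $h$ satisfy (1). They satisfy (3) because long segments with endpoints a bounded distance apart are exponentially close away from their ends.

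Each $h$ arises from a set of $\zeta$ of measure $O(e^{-L})$, so there are at least $ce^L$ of them. A maximal $\sqrt L$-separated subset has at least $ce^{L-\sqrt L}\ge m$ elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.2}]
Take $L$ large. Unnumbered constants may depend on $L$.

\emph{A measure on paths.} Let $\Omega$ be the set of sequences $(\gamma_i)_{i\in\Z}$ in $\G$ with $\gamma_i^{-1}\gamma_{i+1}\in H$. We view these as paths with geodesic edges $e_i=[\gamma_ip_0,\gamma_{i+1}p_0]$. Lemma \ref{lem.H}(1) and the local-to-global principle give a constant $C_2$, independent of $L$, with two properties. First, each path or subpath is within Hausdorff distance $C_2$ of the geodesic with the same endpoints. Second,
\[
n(L-C_2)\le|w|_0\le n(L+C_2)\quad\text{for all }w\in H^n .
\]
If two non-empty words in $H$ have the same product, their first letters are therefore a distance apart that is bounded independently of $L$. By Lemma \ref{lem.H}(2) these letters agree. So distinct words have distinct products.

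Give $\Omega$ the measure for which each non-empty cylinder specifying $\gamma_i,\dots,\gamma_{i+n}$ has mass $m^{-n}$. It is invariant under $\G$ and under the shift. The shift has a Borel fundamental domain, namely the paths for which $\gamma_0$ is the first of the vertices nearest to $o$. So we obtain a $\G$-invariant measure $\nu$ on paths modulo the shift, characterised by
\begin{equation}\label{eq.unfold}
\int\sum_{j\in\Z}F\big((\gamma_{i+j})_i\big)\,d\nu=\int_\Omega F .
\end{equation}
The paths through a given vertex $g$ have $\nu$-mass $1$. Those that pass through $g$ and later through $g'$ have mass $m^{-n}$ if $g^{-1}g'\in H^n$, and mass $0$ if there is no such $n$.

Choose $p\in\mathbb H^2$ on none of the countably many possible edges. Each path $P$ is a proper curve. So there is a function $s_P:\G\to\{0,1\}$ such that $s_P(x)\ne s_P(y)$ exactly when a generic arc from $xp$ to $yp$ crosses $P$ an odd number of times. Put
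\[
d_1(x,y)=\nu\{P:s_P(x)\ne s_P(y)\}.
\]

\emph{Conditions (a) and (b).} Replacing each path by the geodesic with the same endpoints pushes $\nu$ forward to a locally finite invariant measure $\bar\nu$ on lines. Let $\bar d(z,z')$ be the $\bar\nu$-mass of the lines separating two points $z,z'\in\mathbb H^2$. The lines meeting a ball of a given radius have uniformly bounded mass. If the line of $P$ avoids the $C_2$-balls about $xp$ and $yp$, then it separates these points exactly when $P$ does. Hence $d_1(x,y)=\bar d(xp,yp)+O(1)$. The same mass bound shows that $\bar d$ is additive along geodesics up to $O(1)$, and that it changes by $O(1)$ when a point moves a bounded distance. This proves (b).

By \eqref{eq.unfold}, the flow-invariant measure on $T^1S$ defined by $\bar\nu$ is an average, over paths with $\gamma_0=o$, of arc length on the projection of $e_0$ to the line of the path. The endpoints of this projection are within $C_2$ of those of $e_0$. So Lemma \ref{lem.H}(3) shows that $\bar\nu/L$ converges weakly to a positive multiple of the Liouville current as $L\to\infty$.

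The limit gives no mass to the lines through a point, and it gives the same mass $c_3>0$ to the lines crossing any unit segment. Unit segments form a compact family modulo $\G$. So the $\bar\nu$-mass of the lines crossing a unit segment, open or closed, is $(c_3+o(1))L$ uniformly in the segment. Cutting $[xp,yp]$ into unit segments proves (a), with
\[
\lambda_+/\lambda_-\to1\quad\text{as }L\to\infty .
\]

\emph{Condition (c).} For $s,s'\in\{0,1\}$ we have $|s-s'|=s+s'-2ss'$. So the alternating sum in (c) equals
\[
-2\int\big(s_P(x)-s_P(x')\big)\big(s_P(y)-s_P(y')\big)\,d\nu(P).
\]
A contributing path meets both $[xp,x'p]$ and $[yp,y'p]$. When $\Delta$ is large, it therefore passes within bounded distance of both ends of the shortest segment joining them. So it contains one of a bounded number of pairs of vertices, and the vertices in each pair are at least $\Delta-C$ apart. Such paths have mass at most $Cm^{-\Delta/(L+C_2)}$. This proves (c) with $\e_1=\log m/(L+C_2)$.

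Let $d$ be the metric given by Lemma \ref{lem.metric}, with exponent $\e=\e_1/\lambda_+$. By (a) we have $1/\lambda_+\le v\le1/\lambda_-$. Hence $v/\e\to1/\alpha$ as $L\to\infty$.

\emph{Most distances are rational.} Let $g\in\G$ and $n\ge1$. Join $p$ to $gp$ by an arc within distance $1$ of $[p,gp]$ and in general position with respect to all edges. For a path $P$, let $a_i\in\{0,1\}$ be the parity of the number of crossings of $e_i$ with this arc. Telescoping the parities of the tails $a_i+a_{i+1}+\cdots$ gives
\[
|s_P(o)-s_P(g)|=\sum_ia_i(-1)^{a_{i+1}+a_{i+2}+\cdots}.
\]
Suppose that no path has two edges $e_i,e_j$ with $j\ge i+n$ that both meet the arc. Then \eqref{eq.unfold} gives
\[
d_1(o,g)=\int_\Omega a_0(-1)^{a_1+\dots+a_{n-1}} .
\]
The integrand is a finitely supported, integer valued function of $(\gamma_0,\dots,\gamma_n)$. So $|g|\in m^{-n}\Z$.

If there is such a path, then $\gamma_i$ and $\gamma_{i+n}$ lie within bounded distance of $[o,g]$. By (b) we can write $g=zw^{\pm1}z'$ with $w\in H^n$ and $|z|+|w|+|z'|\le|g|+C$. There are $m^n$ choices of $w$, and each satisfies $v|w|\ge(\lambda_-/\lambda_+)n(L-C_2)-C$. So \eqref{eq.pairs} gives \eqref{eq.quant} with
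\[
\theta=\frac{\lambda_-}{\lambda_+}\cdot\frac{L-C_2}{\log m}-1,
\]
which tends to $1/\alpha-1$ as $L\to\infty$.

Given $Q$ and $\kappa>1/(Q-1)$, choose $\alpha$ with $1+1/\kappa<1/\alpha<Q$. For large $L$ we have $v/\e<Q$, so $d$ also has the smaller exponent $v/Q$. We also have $\theta>1/\kappa$, so Lemma \ref{lem.jump} completes the proof.
\end{proof}

\subsection{General hyperbolic groups}

\begin{proof}[Proof of Theorem \ref{thm.3}]
Let $d_0\in\Dc_\G$ be strongly hyperbolic with exponent $\e_0$, for instance a Green metric. Choose $K$ so that $(x|y)_z\le K$ for all $z\in[x,y]$, and define $\chi$ from $K$ as in Section \ref{sec.proof}. Given an $\alpha$-H\"older function $G:[0,1]\to[0,1]$ with $G(0)=0$ and $G(1)=1$, put
\[
d_1(x,y)=\sum_{z\in\G}G\big(\chi((x|y)_z)\big).
\]

\emph{Conditions (a)--(c).} Points of $[x,y]$ contribute $1$ to the sum, and only points in a fixed neighbourhood of $[x,y]$ contribute at all. So (a) holds with $\lambda_\pm$ independent of $G$.

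By Lemma \ref{lem.basic}(2), the contribution of $z$ to the alternating sum in (c) is at most $Ce^{-\alpha\e_0m_z}$, where $m_z=\max\{(x|x')_z,(y|y')_z\}$. Up to a bounded error, $m_z$ is the larger of the distances from $z$ to $[x,x']$ and to $[y,y']$.

Let $\Delta$ be large, and let $z_*$ be the midpoint of a shortest rough geodesic between $[x,x']$ and $[y,y']$. Every contributing $z$ is near one of these three segments, and tree approximation gives $m_z\ge\Delta/2+d_0(z,z_*)-C$. For each $j$, boundedly many of these $z$ have $j\le d_0(z,z_*)<j+1$. Summing proves (c) with $\e_1=\alpha\e_0/2$.

For (b), take $x'=y'=w$. Contributing points lie near $[x,y]$ and satisfy $m_z\ge d_0(z,w)-C$, so the alternating sum is bounded. As $d_1(w,w)$ is constant, (b) follows.

Lemma \ref{lem.metric} now gives a strongly hyperbolic metric $d_G$ whose growth rate and exponent satisfy
\begin{equation}\label{eq.Q}
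v/\e\le C_3/\alpha,
\end{equation}
where $C_3$ is independent of $G$. We write $|\cdot|_*$ and $v_*$ for the length and growth rate when $G(t)=t$.

\emph{A staircase.} Let $m$ be a large integer, let $0<\alpha<1/4$ and put $\omega=m^{-1/\alpha}$. Let $F$ be the distribution function of the uniform self-similar measure for the maps $t\mapsto j/m+\omega t$, $0\le j<m$. Extend it from $[0,1]$ by $F(t+1)=F(t)+1$. Then $F$ is $\alpha$-H\"older and $|F(t)-t|\le1/m$. Moreover, $F$ takes values in $m^{-n}\Z$ outside a $1$-periodic set $Y_n$, which consists of $m^n$ intervals of length $\omega^n$ per period. These sets decrease to a null set.

For $\tau\in[0,1]$ take $G(t)=F(t+\tau)-F(\tau)$ and $d=d_G$. Since $|G(t)-t|\le2/m$, we have $|x|=(1+O(1/m))|x|_*+O(1)$, and hence $v=(1+O(1/m))v_*$. So
\begin{equation}\label{eq.compare}
v|x|\ge v_*|x|_*-C_4|x|_0/m-C,
\end{equation}
where $C_4$ is independent of $m,\alpha,\tau$. Fix $m\ge8C_4/\e_0$, and define $R$ by $e^{-\e_0R}=\omega^n$.

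\emph{Most distances are rational.} Suppose that $\tau\notin Y_n$ and $|g|\notin m^{-n}\Z$. Then $\chi((z^{-1}|z^{-1}g))+\tau\in Y_n$ for some $z$. This value of $\chi$ is non-zero, so $z$ lies near $[o,g]$. Let $x=z^{-1}$ if $|z|_0\le R$. Otherwise let $x$ be the point given by \eqref{eq.geo} at distance about $R$ from $o$ towards $z^{-1}$. Define $y$ from $z^{-1}g$ in the same way.

By Lemma \ref{lem.basic}(2), $\chi((x|y))+\tau$ lies in the $C\omega^n$-neighbourhood $Y_n'$ of $Y_n$, where $C$ depends only on $d_0$ and $K$. By (b), we can write $g=z_1x^{-1}yz_2$ with $|z_1|+|x|+|y|+|z_2|\le|g|+C$. By \eqref{eq.pairs} and \eqref{eq.compare}, the number of such $g$ with $|g|<T$ is at most $CTe^{vT}\omega^{-n/4}W_n(\tau)$, where
\[
W_n(\tau)=\sum_{|x|_0,\,|y|_0\le R+c_0}e^{-v_*(|x|_*+|y|_*)}\,\mathbf 1_{Y_n'}\big(\chi((x|y))+\tau\big).
\]
By \eqref{eq.coo}, $\int_0^1W_n\,d\tau\le Cn^2(m\omega)^n$. So $\sum_nn^{-4}(m\omega)^{-n}W_n(\tau)$ is finite for almost every $\tau$. Fix such a $\tau$ outside $\bigcap_nY_n$. For large $n$, the left side of \eqref{eq.quant} is then at most
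\[
CTe^{vT}n^4m^n\omega^{3n/4}\le CTe^{vT}m^{-n/(2\alpha)},
\]
because $\alpha<1/4$. By Lemma \ref{lem.jump}, \eqref{eq.count} fails for every $\kappa>2\alpha$.

Given $Q>4C_3$, take $\alpha=C_3/Q$. By \eqref{eq.Q}, $d$ is strongly hyperbolic with exponent $v/Q$. The theorem follows with $C_\G=3C_3$.
\end{proof}

\end{document}
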